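\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\tr{{\rm tr}}
\newcommand{\dN}{\partial_N}
\newcommand{\head}[1]{\vskip 10pt\noindent{\bf #1}}

\begin{document}

\title{Optimal conditions for cosmic no-hair and for the slow-roll
approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wald's theorem on the decay of shear, curvature and matter in Bianchi types
I--VIII is proved for every potential satisfying $V\ge ce^{-\sqrt2|\phi|}$,
in units where $8\pi G=1$. No monotonicity and no bounds on derivatives are
needed, and there may be several fields with a curved target. The constant
$c$ cannot be replaced by any function tending to zero. For one field rolling
to infinity, Rendall's sufficient conditions for potential domination and for
slow roll are replaced by necessary and sufficient ones. The potential
dominates if and only if $V(\phi+x)/V(\phi)\to1$ for all $x$. Slow roll holds
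if and only if $-V'/V$ tends to zero and is slowly varying in the sense of
Beurling. Isotropization is also proved for asymptotically exponential
potentials, up to and including the critical exponent.
\end{abstract}

\section{Introduction}

Inflation is expected to erase anisotropy, spatial curvature and ordinary
matter. Since the potential of the field which drives it is unknown, one would
like to know exactly which potentials have this effect. The same question can
be asked about the slow-roll approximation \cite{liddle}, in which the second
time derivative is dropped from the equation for the field. This paper studies
both questions for homogeneous spacetimes containing scalar fields together
with arbitrary matter obeying the dominant and strong energy conditions. Units
are chosen so that $8\pi G=1$.

The prototype is the theorem of Wald \cite{wald} for a positive cosmological
constant. It was extended to $V=V_0e^{-\lambda\phi}$ with $\lambda<\sqrt2$ by
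Kitada and Maeda \cite{kitada} (see also \cite{lee}), and to a class of
potentials with a positive lower bound by Rendall \cite{rendall04}. The work
closest to the present paper is \cite{rendall05}. Theorem 4 of that paper
concerns positive potentials with $V'<0$, $V\to0$ and $V'/V\to0$. Its part a)
says that $V/3H^2\to1$, where $H$ is the Hubble parameter, so that everything
else in the Hamiltonian constraint becomes negligible. Its part b) says that
the slow-roll relation $3H\dot\phi/V'\to-1$ holds if $V''/V'$ is also bounded.
For $\limsup(-V'/V)<\sqrt2$, acceleration was proved there only for flat
isotropic models without matter. Isotropization for asymptotically exponential
potentials was left open.

Bieli \cite{bieli} allowed a direct coupling to matter. He obtained
acceleration for $\limsup|V'/V|<\sqrt{2/3}$ and isotropization for $V'/V\to0$.
There are dynamical systems analyses of special anisotropic models
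\cite{fadragas}, and late-time results for flat isotropic models with sums of
exponentials \cite{shiu}. Without symmetry, Ringstr\"om proved future
stability for positive nondegenerate minima and for exponential potentials
\cite{ringstrom08,ringstrom09}. Where these works allow the potential to tend
to zero, they prescribe its form or restrict its derivatives.

The first main result here is that the size of the potential alone is enough.
Shear, curvature and matter become negligible compared with $H^2$ whenever
$V\ge ce^{-\sqrt2|\phi|}$ for some $c>0$. The potential may have critical
points and arbitrarily steep parts, and $\phi$ may take values in any complete
Riemannian manifold. The critical exponent is included. The bound is optimal:
if $c$ is replaced by any function tending to zero, however slowly, there is a
counterexample with a smooth decreasing potential. The same method settles the
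problem left open in \cite{rendall05}.

The second main result identifies exactly the potentials for which the two
parts of Rendall's theorem are true. Part a) is equivalent to slow variation
of $V(\log y)$ in the sense of Karamata, and convergence to power-law
inflation is equivalent to regular variation. Part b) holds precisely when
$-V'/V$ tends to zero and is slowly varying in the sense of Beurling. These
notions are classical \cite{bgt,bloom}, and regular variation has been applied
before to the scale factor of Friedmann models \cite{mijajlovic}.

The equations are collected in section 2. Section 3 contains the no-hair
theorem and the counterexample. Potential domination and power-law inflation
are characterized in section 4 and slow roll in section 5. Examples follow in
section 6. Section 7 applies the method to Bianchi type IX and to horizons in
inhomogeneous spacetimes, and section 8 states what remains open.

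\section{Background}

Let $\phi$ take values in a complete connected Riemannian manifold $M$ with
distance $d$. The case of one field is $M=\mathbb R$. The notation
$p\to\infty$ means that $p$ leaves every compact subset of $M$. Throughout,
$V$ is a positive $C^2$ function on $M$. The energy-momentum tensor is
\begin{equation}
T_{\alpha\beta}=T^M_{\alpha\beta}
+\langle\partial_\alpha\phi,\partial_\beta\phi\rangle
-\left[\tfrac12\langle\partial^\mu\phi,\partial_\mu\phi\rangle
+V(\phi)\right]g_{\alpha\beta},
\end{equation}
where $T^M_{\alpha\beta}$ describes the other matter. In a Bianchi spacetime,
with $\phi=\phi(t)$, the field equations imply (cf.\ \cite{rendall04})
\begin{align}
\dot H&=-\tfrac12|\dot\phi|^2-\tfrac12|\sigma|^2+\tfrac16R
-\tfrac12\left(\rho^M+\tfrac13\tr S^M\right),\label{evh}\\
D_t\dot\phi&=-3H\dot\phi-\nabla V,\label{evphi}\\
3H^2&=\tfrac12|\dot\phi|^2+V+\tfrac12|\sigma|^2-\tfrac12R+\rho^M.\label{ham}
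\end{align}
Here $D_t$ is the covariant derivative along $\phi$,
$|\sigma|^2=\sigma_{ab}\sigma^{ab}$ is the squared shear and $R$ is the
spatial scalar curvature. The energy density and stress of the other matter
are $\rho^M$ and $S^M$. The dominant and strong energy conditions give
$|\tr S^M|\le3\rho^M$ and $\rho^M+\tr S^M\ge0$. In types I--VIII one has
$R\le0$ \cite{wald}.

Until section 7, a {\it solution} means a solution of type I--VIII which has
$H(0)>0$, exists for all $t\ge0$, and whose other matter satisfies these two
energy conditions. As in \cite{rendall05}, global existence has to be assumed
because the matter is unspecified. Global existence results for fluids and for
collisionless matter can be found in \cite{rendall04,lee}.

By (\ref{ham}), $3H^2\ge V>0$, so $H$ stays positive. Put $N=\int_0^tH\,dt$
and $a=e^N$, and define
\begin{equation}
\rho=\tfrac12|\dot\phi|^2+V,\quad Z=3H^2-\rho,\quad \Omega=\frac{Z}{3H^2},
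\quad s=\frac{|\dot\phi|}{\sqrt{2\rho}},\quad \epsilon=-\frac{\dot H}{H^2}.
\end{equation}
Both $s$ and $\Omega$ lie in $[0,1)$. Since
$Z=\frac12|\sigma|^2-\frac12R+\rho^M$ is a sum of non-negative terms, the
statement $\Omega\to0$ means that $|\sigma|^2/H^2$, $R/H^2$ and $\rho^M/H^2$
all tend to zero. This is the no-hair property. The deceleration parameter is
$q=\epsilon-1$, and the expansion is accelerated when $q<0$.

The definitions and (\ref{evphi}) give
\begin{equation}\label{basic}
\dN\log\rho=-6s^2,\qquad |\dN\phi|=s\sqrt{6(1-\Omega)},\qquad
\frac{V}{\rho}=1-s^2.
\end{equation}
From (\ref{evh}) and the dominant energy condition,
\begin{equation}\label{eps}
0\le\epsilon-3s^2(1-\Omega)\le3\Omega.
\end{equation}
Thus $0\le\epsilon\le3$. It follows that $H\ge(3t+1/H(0))^{-1}$, so
$N\to\infty$ and $N$ can be used as the time variable. Finally,
\begin{equation}\label{zeq}
\dN Z=-2Z-2|\sigma|^2-(\rho^M+\tr S^M)\le-2Z.
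\end{equation}
Hence $a^2Z$ is non-increasing, a fact used in \cite{rendall04,rendall05}. It
implies that
\begin{equation}\label{omega}
\Omega\le\frac{Z(0)}{a^2\rho},\qquad \dN\Omega\le4\Omega.
\end{equation}

When $M=\mathbb R$, a solution will be called {\it escaping} if
$\phi\to+\infty$.

\head{Lemma 1} An escaping solution has $\dot\phi>0$ at late times. If $V'<0$
and $\dot\phi>0$ at some time, then the solution is escaping.

\noindent
{\bf Proof} For an escaping solution choose $t_1$ with $\dot\phi(t_1)>0$, and
suppose that $\dot\phi$ has a first zero $t_2>t_1$. Then
$V'(\phi(t_2))=-\ddot\phi(t_2)\ge0$. If this number is zero, uniqueness for
(\ref{evphi}) makes $\phi$ constant. If it is positive, $\phi$ decreases just
after $t_2$. Then $\rho<V(\phi(t_2))$ at all later times, so $\phi$ never
returns to $\phi(t_2)$. Both cases contradict $\phi\to+\infty$.

If $V'<0$ there can be no such first zero. If $\phi$ were bounded we would
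then have $\ddot\phi\ge-3H(0)\dot\phi+\delta$ for some $\delta>0$. This gives
$\liminf\dot\phi>0$, a contradiction.

\vskip 10pt
In particular, all solutions considered in Theorem 4 of \cite{rendall05} are
escaping. The critical exponent $\sqrt2$ equals $4\sqrt\pi$ in the units of
that paper.

\section{Potentials with an exponential lower bound}

By (\ref{omega}) it suffices to show that $a^2\rho\to\infty$. This will be
done without differentiating $V$. Given a positive $C^1$ function $U$ of time,
put
\begin{equation}
F=\frac{a^2U^2}{\rho}.
\end{equation}
If $\dN\log U\ge-\lambda|\dN\phi|$, then (\ref{basic}) gives the key
inequality
\begin{align}
\dN\log F&\ge2+6s^2-2\lambda s\sqrt{6(1-\Omega)}\nonumber\\
&=2-\lambda^2(1-\Omega)
+\left(\sqrt6\,s-\lambda\sqrt{1-\Omega}\right)^2.\label{key}
\end{align}
Monotone functions are a standard tool for exactly exponential potentials
\cite{coley}. Here the exponential will only be a comparison function, built
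from the length of the path of $\phi$. Path length was used by Bedroya and
Vafa \cite{bedroya} to relate the size of a potential to the expansion of flat
isotropic models.

\head{Theorem 1} Suppose that $V(p)\ge ce^{-\lambda d(p,p_0)}$ for all
$p\in M$, where $c>0$, $p_0\in M$ and $0\le\lambda\le\sqrt2$. Then every
solution satisfies $\Omega\to0$. If $\lambda<\sqrt2$, then in addition
\begin{equation}\label{rates}
\Omega=O(a^{\lambda^2-2}),\qquad H^{-1}=O(a^{\lambda^2/2}),\qquad
\int_0^\infty\frac{dt}{a}<\infty,
\end{equation}
and the rescaled spatial metric $a^{-2}g_{ij}$ converges to a Riemannian
metric.

\noindent
{\bf Proof} Let $L=\int_0^t|\dot\phi|\,dt$ and
$U=c\exp[-\lambda(d(\phi(0),p_0)+L)]$. Then (\ref{key}) holds. The triangle
inequality gives $U\le V(\phi)\le\rho$. Hence
\begin{equation}\label{fbound}
F\le a^2\rho,\qquad \Omega\le Z(0)/F.
\end{equation}

Suppose first that $\lambda=\sqrt2$, so that $\dN\log F\ge2\Omega$. If
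$\int_0^\infty\Omega\,dN=\infty$, then $F\to\infty$ and $\Omega\to0$ by
(\ref{fbound}). If the integral is finite, the second inequality in
(\ref{omega}) gives $\Omega(N)\le e^4\int_{N-1}^N\Omega\to0$.

If $\lambda<\sqrt2$, then (\ref{key}) gives $F\ge F(0)a^{2-\lambda^2}$. This
proves the first two claims in (\ref{rates}), because $3H^2\ge\rho\ge F/a^2$.
The third follows from $dt/a=dN/(aH)$. For a non-zero left-invariant vector
$X$ independent of time,
\begin{equation}
\left|\dN\log\left(a^{-2}g(X,X)\right)\right|\le\frac{2|\sigma|}{H}
\le2\sqrt{6\Omega}.
\end{equation}
The right hand side is integrable, so $a^{-2}g(X,X)$ has a positive limit.
Polarization completes the proof.

\head{Remark} If $\dN Z\le-\kappa Z$ for another constant $\kappa>0$, the same
proof with $a^\kappa$ in place of $a^2$ gives $\Omega\to0$ for
$\lambda\le\sqrt\kappa$. In type I with non-negative pressures one can take
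$\kappa=3$. For $\kappa<2$ the strong energy condition can be weakened to
$3\rho^M+\tr S^M\ge\kappa\rho^M$.

\vskip 10pt
The next theorem shows that the lower bound cannot be relaxed. Its proof uses
the familiar device of prescribing the evolution and reading off the potential
\cite{ellis}.

\head{Theorem 2} Let $w$ be any positive function with $w(\phi)\to0$ as
$\phi\to+\infty$. There is a smooth positive potential on $\mathbb R$, with
$V'/V$ negative and bounded and
\begin{equation}
V(\phi)\ge w(\phi)e^{-\sqrt2\phi}\quad\mbox{for all large }\phi,
\end{equation}
which admits a solution of type III, without other matter, for which neither
$|\sigma|^2/H^2$ nor $R/H^2$ tends to zero.

\noindent
{\bf Proof} The curvature will be prescribed as a sequence of widely separated
pulses. The function $f(x)=(4+x^2)^{-1}$ has integral $\pi/2$ and satisfies
$|f'|\le f/2$, $|f''|\le f/2$ and $(f'/f)^2\le4f$. Choose integers
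$N_1<N_2<\dots$ with $N_k\ge2^k$ and
\begin{equation}\label{choice}
w(\phi)\le e^{-5(k+1)}\quad\mbox{for }\phi\ge N_k/2.
\end{equation}
For $N\ge0$ put $m(N)=\frac1{100}\sum_kf(N-N_k)$ and $\mu=\dN\log m$. These
functions are smooth and $m(N_k)\ge1/400$. Since $\mu$ is a weighted mean of
the numbers $(f'/f)(N-N_k)$, the properties of $f$ give
\begin{equation}
0<m<\tfrac1{50},\qquad|\mu|\le\tfrac12,\qquad|\dN\mu|\le\tfrac34,\qquad
\mu^2\le400m.
\end{equation}

Define $\Sigma$ and $\epsilon$ by
\begin{equation}\label{shear}
\dN\Sigma=m-(3-\epsilon)\Sigma,\qquad\epsilon=1+\Sigma+\mu/2,\qquad
\Sigma(0)=m(0)/2.
\end{equation}
The ratio $\zeta=\Sigma/m$ satisfies $\dN\zeta=1-(2-\Sigma+\mu/2)\zeta$. While
$\zeta\in[1/3,1]$ the bracket lies in $[3/2,5/2]$, so $\zeta$ cannot leave
this interval. Thus $\Sigma$ exists globally, $m/3\le\Sigma\le m$ and
$3/4\le\epsilon\le3/2$. Put
\begin{equation}
\xi=\mu/2+(\Sigma-3\Sigma^2-m).
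\end{equation}
The bracket here lies in $[-m,0]$, so $|\xi|\le1/2$ and $\xi^2\le201m$. Now
define $H$, $\phi$ and $V$ as functions of $N$ by
\begin{equation}
\dN\log H=-\epsilon,\qquad\dN\phi=\sqrt{2(1+\xi)},\qquad
V=(3-\epsilon-2m)H^2,
\end{equation}
with $H(0)=m(0)^{-1/4}$ and $\phi(0)=0$. The factor $3-\epsilon-2m$ is at
least one, and its derivative is bounded in modulus by $3/8+5m<1/2$. Therefore
$-7/2\le\dN\log V\le-1$. Since $1\le\dN\phi\le\sqrt3$, this defines $V$ as a
smooth function of $\phi\ge0$ with $V'/V$ negative and bounded. Extend it to
$\phi<0$ keeping these properties.

Let $dt=dN/H$, $B=(3mH^2)^{-1/2}$ and $A=e^{3N}B^{-2}$. As $H$ decreases, $t$
covers $[0,\infty)$. Consider the type III metric
\begin{equation}
-dt^2+A^2dx^2+B^2(dy^2+e^{2y}dz^2).
\end{equation}
We have $\dN\log B=1+\Sigma$ and $\dN\log A=1-2\Sigma$. Hence its Hubble
parameter is $H$, while $|\sigma|^2=6\Sigma^2H^2$ and $R=-2B^{-2}=-6mH^2$. For
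such a metric the Einstein equations reduce to (\ref{evh}), (\ref{ham}) and
\begin{equation}
\frac{d}{dt}(H\Sigma)+3H^2\Sigma=\frac1{3B^2}.
\end{equation}
The last equation is (\ref{shear}). The other two follow on substituting
$\frac12\dot\phi^2=(\epsilon-3\Sigma^2-m)H^2$. Since $\dot\phi>0$, the
contracted Bianchi identity then gives (\ref{evphi}). At the times $N_k$ both
$|R|/H^2$ and $|\sigma|^2/H^2$ exceed fixed positive constants.

It remains to bound $V$ from below. The inequality
$2\sqrt{1+\xi}\ge2+\xi-\xi^2$ gives
\begin{equation}
\dN\log\left(m^{1/2}H^2e^{\sqrt2\phi}\right)
\ge-2\Sigma+(\Sigma-3\Sigma^2-m)-\xi^2\ge-204m.
\end{equation}
The logarithm vanishes at $N=0$. Let $n(x)$ be the number of $k$ with
$N_k\le x$. Then
\begin{equation}
100\int_0^Nm\le\frac\pi2n(2N)+\sum_{N_k>2N}\frac2{N_k}\le\frac\pi2n(2N)+2.
\end{equation}
Using $V\ge H^2$, $m<1$ and $N\le\phi$ we obtain
$Ve^{\sqrt2\phi}\ge e^{-5(n(2\phi)+1)}$. For $\phi\ge N_1/2$ the right hand
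side is at least $w(\phi)$, by (\ref{choice}) with $k=n(2\phi)$.

\section{Potential domination and power-law inflation}

For $\lambda<\sqrt2$ the bound on $H$ in (\ref{rates}) says that the mean of
$q$ over $[0,N]$ is at most $\lambda^2/2-1+O(1/N)$. Acceleration at every late
time needs more information on $V$, as an example in section 6 shows. It is
enough to control the slope of a function asymptotic to $V$.

\head{Theorem 3} Let $U$ be a positive $C^1$ function on $M$ with
$\limsup_{p\to\infty}|\nabla\log U|\le\lambda$, where
$0\le\lambda\le\sqrt2$.

\noindent
a) If $V/U$ is bounded above and below by positive constants, then every
solution satisfies $\Omega\to0$.

\noindent
b) If $V/U\to1$ as $p\to\infty$, then in addition
\begin{equation}
\limsup_{t\to\infty}q\le\frac{\lambda^2}2-1,\qquad
\liminf_{t\to\infty}\frac{V}{3H^2}\ge1-\frac{\lambda^2}6.
\end{equation}
In particular the expansion is eventually accelerated if $\lambda<\sqrt2$.

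\noindent
{\bf Proof} Once a) is known, (\ref{basic}) and (\ref{eps}) reduce b) to the
claim $\limsup s\le\lambda/\sqrt6$. The function $\rho$ is non-increasing. Let
$\rho_\infty$ be its limit.

Suppose first that $\rho_\infty>0$. Then $\Omega\to0$ by (\ref{omega}), and
$s^2$ is integrable in $N$ by (\ref{basic}). In case b), $\log U$ is Lipschitz
and $\log(V/U)$ is continuous and tends to zero at infinity. So $\log V$ is
uniformly continuous on $M$. Both $\phi$ and $\log\rho$ are Lipschitz in $N$.
Therefore $s^2=1-V/\rho$ is uniformly continuous in $N$, and being integrable
it tends to zero.

Suppose now that $\rho_\infty=0$. Then $V(\phi)\to0$, so $\phi\to\infty$ in
$M$. For a) we may assume that $Z>0$, since by (\ref{zeq}) $Z$ remains zero
once it vanishes. Define $F$ using $U(\phi(t))$ and put
\begin{equation}\label{edef}
E=\frac{F}{a^2Z}=\frac{U^2}{V^2}\,(1-s^2)^2\,\frac{1-\Omega}{\Omega}.
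\end{equation}
Since $|\dN\phi|\le\sqrt6$, we have $\dN\log U\ge-\sqrt2|\dN\phi|-o(1)$. The
calculation (\ref{key}), together with (\ref{zeq}), gives
\begin{equation}
\dN\log E\ge2\Omega+\left(\sqrt6\,s-\sqrt{2(1-\Omega)}\right)^2-o(1).
\end{equation}
The explicit terms form a continuous non-negative function of
$(s,\Omega)\in[0,1]^2$ which vanishes only at $(1/\sqrt3,0)$. Fix $K>0$. By
(\ref{edef}), $E>K$ whenever $(s,\Omega)$ lies in a suitable neighbourhood of
that point. Hence there is a $\delta>0$ such that $\dN\log E\ge\delta$ at all
late times at which $E\le K$. It follows that $E\ge K$ eventually. Thus
$E\to\infty$, and (\ref{edef}) gives $\Omega\to0$.

For b) put $z=\log(\rho/U)$. Then
\begin{equation}\label{zlog}
1-s^2=(1+o(1))e^{-z},\qquad\dN z=-6s^2-\dN\log U,
\end{equation}
so that $\dN z\le-6s^2+\sqrt6\lambda s+o(1)$. Fix
$s_1\in(\lambda/\sqrt6,1)$ and let $z_1=-\log(1-s_1^2)$. At late times
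$z\ge z_1$ implies $s\ge s_1-o(1)$, and hence $\dN z\le-\delta$ for some
$\delta>0$. So $z\le z_1$ eventually and $\limsup s\le s_1$. Letting $s_1$
decrease to $\lambda/\sqrt6$ finishes the proof.

\vskip 10pt
With $U=V$ this extends Theorem 2 of \cite{rendall05} to all the types I--VIII
with matter. For one field there is an exact characterization. It uses
Karamata's uniform convergence theorem \cite[Theorem 1.2.1]{bgt}: if $h$ is
measurable and $h(\phi+x)-h(\phi)\to0$ as $\phi\to+\infty$ for every real $x$,
then the convergence is uniform for $x$ in compact sets.

\head{Theorem 4} Let $M=\mathbb R$ and $0\le\lambda\le\sqrt2$, and consider an
escaping solution. The following are equivalent:
\begin{enumerate}
\item[(i)] $V(\phi+x)/V(\phi)\to e^{-\lambda x}$ as $\phi\to+\infty$, for
every real $x$.
\item[(ii)] $\Omega\to0$ and $V/3H^2\to1-\lambda^2/6$ as $t\to\infty$.
\end{enumerate}
They imply $q\to\lambda^2/2-1$. In particular, $V/3H^2\to1$ if and only if
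$V(\phi+x)/V(\phi)\to1$ for every $x$. If instead (i) holds with
$\lambda>\sqrt2$, then no escaping isotropic solution with negative spatial
curvature has $\Omega\to0$.

\noindent
{\bf Proof} By Lemma 1, $\phi$ can be used as a time variable at late times.
From (\ref{basic}),
\begin{equation}\label{rhophi}
\frac{d\log\rho}{d\phi}=-\frac{\sqrt6\,s}{\sqrt{1-\Omega}}.
\end{equation}
Condition (ii) is equivalent to $\Omega\to0$ and $s\to\lambda/\sqrt6$, and the
limit of $q$ then follows from (\ref{eps}). Note that $V/3H^2\to1$ forces
$\Omega\to0$ by itself.

If (ii) holds, the right hand side of (\ref{rhophi}) tends to $-\lambda$ and
$V/\rho$ has a positive limit. Integration from $\phi$ to $\phi+x$ gives (i).

Now assume (i) with any $\lambda\ge0$, and define
\begin{equation}
\log U(\phi)=\frac\lambda2+\int_0^1\log V(\phi+x)\,dx.
\end{equation}
Then $(\log U)'=\log V(\phi+1)-\log V(\phi)\to-\lambda$. Karamata's theorem,
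applied to $\log V+\lambda\phi$, gives $V/U\to1$. As $\phi$ is bounded below
on the solution, we may redefine $V$ and $U$ to equal one for large negative
arguments. If $\lambda\le\sqrt2$, Theorem 3 now gives $\Omega\to0$ and
$\limsup s\le\lambda/\sqrt6$.

For the opposite inequality suppose only that $\lambda>0$ and $\Omega\to0$.
Fix $s_0$ with $0<s_0<\min(\lambda/\sqrt6,1)$ and let $z_0=-\log(1-s_0^2)$. By
(\ref{rhophi}), the function $z=\log(\rho/U)$ satisfies
\begin{equation}
dz/d\phi=\lambda-\sqrt6\,s+o(1).
\end{equation}
By (\ref{zlog}), this exceeds a positive constant at all late times at which
$z\le z_0$. Since $\phi\to+\infty$, we have $z\ge z_0$ eventually. Hence
$\liminf s\ge\min(\lambda/\sqrt6,1)$. For $\lambda\le\sqrt2$ this completes
the proof of (ii).

If $\lambda>\sqrt2$ and $\Omega\to0$, the last inequality gives
$\liminf6s^2>2$, so that $a^2\rho\to0$. In an isotropic model with negative
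curvature $a^2Z\ge-a^2R/2$, which is a positive constant. Thus $\Omega\to1$, a
contradiction.

\section{The slow-roll approximation}

We begin with a sufficient condition which is valid for any number of fields.

\head{Lemma 2} Suppose that there is a $C^1$ vector field $X$ on $M$ such
that, as $p\to\infty$,
\begin{equation}
|X|+|\nabla X|\to0,\qquad|X+\nabla\log V|\le o(1)|X|.
\end{equation}
Then along every solution with $\phi\to\infty$ the gradient $\nabla V$ is
eventually non-zero and $|3H\dot\phi+\nabla V|/|\nabla V|\to0$.

\noindent
{\bf Proof} Theorem 3 with $U=V$ and $\lambda=0$ gives $\epsilon\to0$ and
$V/H^2\to3$. For $v=\dN\phi$, equation (\ref{evphi}) becomes
\begin{equation}
D_Nv=-(3-\epsilon)v-\frac{V}{H^2}\nabla\log V.
\end{equation}
Put $Y=v-X(\phi)$ and $P=|X(\phi)|^2+|Y|^2$. Then $|v|\le\sqrt{2P}$. Since
$D_NX=\nabla_vX$, the hypotheses give
\begin{equation}
|D_NX|\le o(1)\sqrt P,\qquad|D_NY+3Y|\le o(1)\sqrt P.
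\end{equation}
In particular $|\dN P|\le CP$ at late times. If $P$ vanished at such a time it
would remain zero and $\phi$ would be constant. So $P>0$ eventually, and
$\theta=|Y|^2/P\in[0,1]$ satisfies
\begin{equation}
\dN\log P=-6\theta+o(1),\qquad\dN\theta=-6\theta(1-\theta)+o(1).
\end{equation}
If $\theta\to1$, then $P$ decays exponentially and the path of $\phi$ has
finite length. This is impossible because $M$ is complete and $\phi\to\infty$.
Hence there is a $\theta_0\in(0,1)$ such that $\theta\le\theta_0$ at
arbitrarily late times. For each $\delta\in(0,\theta_0)$, the derivative
$\dN\theta$ is eventually less than a negative constant whenever
$\delta\le\theta\le\theta_0$. It follows that $\theta\to0$.

Thus $X(\phi)\ne0$ eventually and $v=-\nabla\log V+o(|\nabla\log V|)$. The
conclusion follows from $3H\dot\phi=3H^2v=(1+o(1))Vv$.

\vskip 10pt
For one field the condition is also necessary. A function $\gamma$ which is
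positive for large $\phi$ is called {\it slowly varying in the sense of
Beurling} if
\begin{equation}\label{beurling}
\frac{\gamma(\phi+x\gamma(\phi))}{\gamma(\phi)}\to1\quad
\mbox{as }\phi\to+\infty,\mbox{ for every real }x.
\end{equation}
Bloom \cite{bloom} proved that for continuous $\gamma$ the convergence is then
uniform for $x$ in compact sets. The equivalence of (ii) and (iii) below is a
form of his representation theorem, and its short proof is included.

\head{Theorem 5} Let $M=\mathbb R$ and $\gamma=-V'/V$, and consider an
escaping solution. The following are equivalent:
\begin{enumerate}
\item[(i)] $V'(\phi(t))\ne0$ at late times and $3H\dot\phi/V'\to-1$.
\item[(ii)] $\gamma$ is positive for large $\phi$, tends to zero and
satisfies (\ref{beurling}).
\item[(iii)] There is a positive $C^1$ function $X$, defined for large $\phi$,
with $X\to0$, $X'\to0$ and $\gamma/X\to1$ as $\phi\to+\infty$.
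\end{enumerate}
They imply $V/3H^2\to1$.

\noindent
{\bf Proof} If (iii) holds, redefine $V$ to be constant for large negative
arguments and extend $X$ so that it vanishes there. Lemma 2 then gives (i).

Assume (i). By (\ref{evphi}),
\begin{equation}\label{accel}
\dN\log\dot\phi=-3-\frac{V'}{H\dot\phi}\to0.
\end{equation}
Hence $a^2\rho\ge a^2\dot\phi^2/2\to\infty$, and $\Omega\to0$ by
(\ref{omega}). Moreover $\dN\log s^2=6s^2+o(1)$. Fix $\delta>0$. If
$s^2\ge\delta$ at a sufficiently late time, then $\dN\log s^2\ge3\delta$ from
that time on, contradicting $s<1$. So $s\to0$, and therefore $\epsilon\to0$
and $V/3H^2\to1$. Regard $X=\dot\phi/H$ as a function of $\phi$. It is
positive, of class $C^1$ and tends to zero. By (\ref{accel}) and (i),
\begin{equation}
X'=\dN\log\dot\phi+\epsilon\to0,\qquad
\frac\gamma X=\frac{-V'}{3H\dot\phi}\cdot\frac{3H^2}{V}\to1.
\end{equation}
This proves (iii).

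If (iii) holds, the mean value theorem gives
$X(\phi+x\gamma(\phi))=X(\phi)+o(\gamma(\phi))$, and (ii) follows.

Conversely, assume (ii). Starting from a large $\phi_0$, let
$\gamma_n=\gamma(\phi_n)$ and $\phi_{n+1}=\phi_n+\gamma_n$. Since $\gamma$ is
continuous and positive, $\phi_n\to+\infty$. Take a smooth function
$\chi:[0,1]\to[0,1]$ which equals zero near $0$ and one near $1$. On
$[\phi_n,\phi_{n+1}]$ put
\begin{equation}
X(\phi)=\gamma_n+(\gamma_{n+1}-\gamma_n)\,
\chi\left(\frac{\phi-\phi_n}{\gamma_n}\right).
\end{equation}
By (\ref{beurling}), $\gamma_{n+1}/\gamma_n\to1$, so $X'\to0$. By Bloom's
theorem $\gamma/\gamma_n\to1$ uniformly on $[\phi_n,\phi_{n+1}]$. Hence
$\gamma/X\to1$ and $X\to0$, which proves (iii).

\head{Remark} During slow roll the field moves a distance of about $\gamma$ in
one $e$-fold, so (\ref{beurling}) says that the relative change of the slope
per $e$-fold tends to zero. The criteria in Theorems 4 and 5 involve only $V$.
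Thus if potential domination or slow roll occurs for one escaping solution, it
occurs for all of them, whatever the Bianchi type and the other matter.

\section{Applications to particular potentials}

Section 5 of \cite{rendall05} lists several potentials for which $-V'/V$ tends
to a positive constant $\lambda$. They include
$V_0(\log\phi)^p\phi^ne^{-\lambda\phi}$, negative powers of $\sinh\alpha\phi$
and of $\cosh\alpha\phi-1$, sums of two exponentials, and
$V_0[(\phi-B)^\alpha+A]e^{-\lambda\phi}$. That paper treats them only in the
flat isotropic case without matter. Theorem 4 shows that for
$\lambda\le\sqrt2$ every escaping solution has $\Omega\to0$ and
$q\to\lambda^2/2-1$, and that this range cannot be enlarged.

If $V'/V\to0$ and $V''/V\to0$, then $\gamma'=\gamma^2-V''/V\to0$, and Lemma 2
applies with $X=\gamma$. This already contains part b) of Rendall's theorem.
The potential
\begin{equation}
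V=\phi^{-1}+\phi^{-7/2}\sin(\phi^2)
\end{equation}
was given in \cite{rendall05} as one outside the scope of that result. It has
$\phi\gamma\to1$, so slow roll holds by Theorem 5 with $X=1/\phi$.

The next examples separate the various conditions. In each of them $V$ is a
decreasing potential determined for large $\phi$ by $\gamma=-V'/V$.
\begin{enumerate}
\item If $\gamma=\phi^{-1}+\phi^{-2}\sin(\phi^4)$, slow roll holds with
$X=1/\phi$, although $V''/V$ is unbounded.
\item If $\gamma=(2+\sin(\phi^2))/\phi$, then $V'/V\to0$ and the potential
dominates. For $x=\pi/8$ and $\phi^2=2\pi n$ the ratio in (\ref{beurling})
tends to $3/2$. So slow roll fails for every escaping solution.
\item Let $\gamma$ be $1/\phi$ plus a smooth non-negative bump of height $n$
and width $n^{-3}$ at each large integer $n$. Then $V'/V$ is unbounded but
$\int_\phi^{\phi+x}\gamma\to0$. Thus $V/3H^2\to1$ and $q\to-1$.
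\item Let $\gamma$ be smooth, positive and periodic with mean at most
$\sqrt2$. Theorem 1 gives $\Omega\to0$, however large the maximum of $\gamma$
may be.
\end{enumerate}

Finally, the hypothesis of Theorem 1 does not imply acceleration at all late
times. Let $\epsilon(N)$ be smooth and periodic with values in $(0,3)$ and
maximum greater than one. The relations $\dN\log H=-\epsilon$,
$\dN\phi=\sqrt{2\epsilon}$ and $V=(3-\epsilon)H^2$ define a flat isotropic
solution which decelerates during part of every period. The function
$\log V+\lambda\phi$ is periodic for
$\lambda=\int2\epsilon/\int\sqrt{2\epsilon}$, with the integrals taken over
one period. This number can be made arbitrarily small by taking $\epsilon$
equal to a small constant on most of a long period.

\section{Bianchi type IX and surface symmetry}

In type IX recollapse is possible, so the initial data must be restricted, as
in \cite{wald,kitada}. Among left-invariant metrics on $SU(2)$ of given
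volume, the round one has the greatest scalar curvature \cite{wald}. Hence
$R\le R_0a^{-2}$, where $R_0$ is the scalar curvature of the round metric with
the initial volume.

\head{Theorem 6} Consider a solution of type IX with $H(0)>0$ whose other
matter satisfies the dominant and strong energy conditions. Let
$0\le\lambda<\sqrt2$ and $U_0=\inf_pV(p)e^{\lambda d(p,\phi(0))}$, and suppose
that
\begin{equation}\label{nine}
(2-\lambda^2)U_0^2>\rho(0)R_0.
\end{equation}
Then $H$ remains positive. If the solution exists for all $t\ge0$, then
$a\to\infty$ and $|\sigma|^2/H^2$, $R/H^2$ and $\rho^M/H^2$ are
$O(a^{\lambda^2-2})$.

\noindent
{\bf Proof} While $H>0$, the relations (\ref{basic}), (\ref{zeq}) and
(\ref{key}) hold whatever the sign of $R$. Take $U=U_0e^{-\lambda L}$, with
$L$ as in the proof of Theorem 1, and put $K=R_0/2$. Then $F\le a^2\rho$ and
$Z\ge-Ka^{-2}$, so
\begin{equation}\label{hnine}
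3H^2\ge\rho(1-K/F).
\end{equation}
Condition (\ref{nine}) says that $1-K/F(0)>\lambda^2/2$. On the maximal
interval starting at $t=0$ on which $H>0$ and $1-K/F>\lambda^2/2$,
(\ref{key}) and (\ref{hnine}) give
\begin{equation}
\dN\log F\ge2-\lambda^2(1-K/F)^{-1}>0.
\end{equation}
So $F$ increases there and $3H^2\ge V(\phi)(1-K/F(0))$. Neither defining
inequality can therefore fail while the solution exists. Also
$F\ge F(0)a^\delta$ for some $\delta>0$, and $3a^2H^2\ge(1-K/F(0))F$. In
particular $\dot a$ has a positive lower bound.

The quantity
$Z+Ka^{-2}=\frac12|\sigma|^2+\frac12(R_0a^{-2}-R)+\rho^M$ is a sum of
non-negative terms, and it is $O(a^{-2})$ by (\ref{zeq}). Hence $\Omega$ and
the three ratios in the theorem are $O(1/F)$. It follows that $|\Omega|$ is
integrable in $N$. Then (\ref{key}) improves the bound on $F$ to
$1/F=O(a^{\lambda^2-2})$, as required.

\head{Remark} For $V=\Lambda$, $\dot\phi=0$ and $\lambda=0$, (\ref{nine}) is
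Wald's condition $\Lambda>R_0/2$.

\vskip 10pt
The finiteness of conformal time in (\ref{rates}), which is responsible for
event horizons, survives the introduction of large inhomogeneities. Consider
\begin{equation}
g=-e^{2\eta}du\,dv+r^2g_k,
\end{equation}
where $g_k$ is a metric of constant curvature $k\le0$ on a closed surface $S$,
and $\eta$, $r$ and $\phi$ depend on $(u,v)$. Assume that the spacetime is a
globally hyperbolic future development of data on $S^1\times S$. After
unwinding the circle, choose $u$ and $v$ increasing to the future with
$u+v=0$ on the initial surface. The data are called expanding if $r_u>0$ and
$r_v>0$ there. Such spacetimes were analysed in \cite{tchapnda} for a
cosmological constant and collisionless matter.

\head{Theorem 7} Suppose that the data are expanding, that the other matter
satisfies the dominant energy condition, and that $V$ satisfies the bound in
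Theorem 1 with $\lambda<\sqrt2$. There is a constant $C$ such that, along any
future-directed causal curve starting at a point where $r=r_1$, each of $u$
and $v$ increases by at most $Cr_1^{\lambda^2/2-1}$. In particular $u+v$ is
bounded.

\noindent
{\bf Proof} The Einstein equations include (see \cite{dafermos})
\begin{align}
\partial_v(rr_u)=\partial_u(rr_v)&=\tfrac14e^{2\eta}(r^2V-k)
+\tfrac12r^2T^M_{uv},\label{cross}\\
\partial_v(e^{-2\eta}r_v)&=-\tfrac12re^{-2\eta}
\left(|\phi_v|^2+T^M_{vv}\right).\label{ray}
\end{align}
The dominant energy condition gives $T^M_{uv}\ge0$ and $T^M_{vv}\ge0$. By
(\ref{cross}), $r_u$ and $r_v$ remain positive.

Parametrize a ray $u={\rm const}$ by $N=\log r$. Define $U\le V(\phi)$ as in
the proof of Theorem 1, using the initial value of $\phi$ on the ray and the
length of its path along the ray. Put $J=Ur^3e^{2\eta}/(4r_v)$ and
$\beta=3-\lambda^2/2$. Equations (\ref{ray}) and (\ref{cross}) give
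\begin{equation}
\dN\log J\ge3-\lambda|\dN\phi|+\tfrac12|\dN\phi|^2\ge\beta,\qquad
\dN(rr_u)\ge J.
\end{equation}
Integrating both inequalities, with a subscript zero for initial values, we
obtain
\begin{equation}
rr_u\ge\min\{(rr_u)_0,\,J_0/\beta\}\,(r/r_0)^\beta.
\end{equation}
By compactness of the initial surface, $r_u\ge c_1r^{2-\lambda^2/2}$ with
$c_1>0$ independent of the ray. The same argument applies to $r_v$. Along a
future-directed causal curve $u$ and $v$ are non-decreasing, so
$d(u+v)\le c_1^{-1}r^{\lambda^2/2-2}dr$. Integration proves the result.

\head{Remark} The conclusion fails for $\lambda=\sqrt2$, as the flat power-law
solution with $a$ proportional to $t$ shows.

\section{Conclusion}

In Bianchi types I--VIII the positive constant in Wald's theorem can be
replaced by the lower bound $ce^{-\sqrt2|\phi|}$, and by no bound whose ratio
to this one tends to zero. For one escaping field, potential domination,
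power-law inflation and slow roll are each equivalent to an explicit property
of the potential. The hypotheses obtained here for the two conclusions of
Theorem 4 of \cite{rendall05} therefore cannot be weakened further.

The property $\Omega\to0$ on its own has not been characterized for completely
arbitrary potentials. Theorems 1 and 3 give two sufficient conditions, and
Theorem 4 decides the question for decreasing potentials which satisfy its
condition (i) with some $\lambda$. For a potential with steep steps separated
by long plateaus, neither sufficient condition need apply.

Theorem 7 concerns causal structure only and makes no assertion about
isotropization. Its hypotheses allow potentials with several minima, for which
domain walls are to be expected. It would be interesting to know which form of
the no-hair property follows from a lower bound on $V$ alone in that setting.

\end{document}
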